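\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Occupation times of arbitrary cones]{Tails and densities of Brownian occupation times of arbitrary cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
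We determine the endpoint behaviour of the law of the time that Brownian motion spends in a cone, assuming only that the cone is measurable. The lower tail is either regularly varying or smaller than every power. We give a necessary and sufficient condition for the power bounds that Meyre and Werner proved for convex cones, show that they fail for some closed planar cones, and extend their integral test. We also prove that the law always has a smooth, strictly positive density, and find the asymptotics of the density at both endpoints.
\end{abstract}

\subjclass{Primary 60J65; Secondary 60J55, 35H10, 35P15}
\keywords{arcsine law, occupation time, Brownian motion in cones, regular variation, large coupling limit}

\maketitle

\section{Introduction}

L\'evy's arcsine law \cite{Lev} says that the time spent by linear Brownian motion on a half-line during $[0,1]$ has density $1/(\pi\sqrt{x(1-x)})$. Bingham and Doney \cite{BD} asked for its analogue in higher dimensions, that is, for the law of
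\[
 A=\int_0^1 1_C(B_t)\,dt,
\]
where $B$ is a Brownian motion in $\bR^d$ started at $0$ and $C$ is a cone with vertex $0$, such as an orthant. Attempts at an explicit formula are described in \cite{Des,ES}. Most rigorous work has concerned the lower tail $F(x)=\bP(A\le x)$ as $x\to0$. After the almost sure results of Mountford \cite{Mou} and Meyre \cite{Mey}, Meyre and Werner \cite{MW} proved for convex cones that
\begin{equation}\label{eq:MW}
 c^{-1}x^\theta\le F(x)\le c\,x^\theta\quad(0<x<1),
\end{equation}
where $\theta$ is given by a principal eigenvalue of the complement of $C$. Bass and Burdzy \cite{BB} treated a wide class of closed cones, with the weaker conclusion $\log F(x)/\log x\to\theta$. Under additional hypotheses on the cone, Nakayama \cite{Nak} showed that $x^{-\theta}F(x)$ tends to a positive constant. These results leave open whether \eqref{eq:MW} holds for general cones, what replaces it if it does not, and how the density behaves. For one-dimensional diffusions, the tail and the density were studied in \cite{KY} and \cite{WYY}.

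In this paper we answer these three questions for every Borel cone in every dimension. We do not obtain a closed formula for the law. Two examples show what the results give.

\begin{Ex}[Orthants and quadrants]\label{Ex:orthant}
Let $C=(0,\infty)^d$. Then $A$ has a density of the form
\[
 f(x)=x^{\theta-1}(1-x)^{d/2-1}h(x),
\]
where $h$ is continuous and strictly positive on $[0,1]$ and smooth on $(0,1)$. For $d=1$ this is the arcsine density. For the quadrant, $\theta=1/3$, so $f$ blows up like $x^{-2/3}$ at $0$ and has a finite positive limit at $1$. As $d\to\infty$, the exponent $\theta$ is of exact order $d^22^{-d}$; this closes a gap of a factor $d^2$ in \cite{HR}. For the union of the first and third quadrants, considered in \cite{ES}, the density is continuous and strictly positive on $[0,1]$.
\end{Ex}

\begin{Ex}[Failure of the power law]\label{Ex:fail}
Let $C\subset\bR^2$ be the closed cone whose set of arguments is
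\begin{equation}\label{eq:example}
 \Sigma=[\pi,3\pi/2]\cup\{0\}\cup\bigcup_{n\ge1}\Big[-\frac1n,\,-\frac1n+e^{-n}\Big].
\end{equation}
It is the closure of its interior, and its boundary is a countable union of rays. The function $F$ is regularly varying of index $1/2$, but $F(x)/\sqrt x\to\infty$. Thus \eqref{eq:MW} fails, whatever the exponent. In the plane, \eqref{eq:MW} turns out to be equivalent to
\[
 \int_0^1\log m(t)\,dt>-\infty,
\]
where $m(t)$ is the least measure of $\Sigma$ within distance $t$ of an endpoint of a longest gap of $\Sigma$.
\end{Ex}

The proofs use Laplace transforms in self-similar variables. Conditioned on $B_1$, the Laplace transform of $A$ solves an Ornstein--Uhlenbeck heat equation with a potential that increases to infinity on $C$. Such variables are a standard way to find decay exponents; see \cite{KZ}. To go beyond the exponent, we show that monotonicity of the potential makes the derivative of the lowest spectral projection square integrable, however rough $C$ is. The method of Hartman and Wintner \cite{HW} for ordinary differential equations then applies. For the density we study a forward--backward parabolic equation with measurable coefficients. We derive its regularity from a compactness estimate, following the principle of Kohn and Nirenberg \cite{KN}; a related use of compactness appears in \cite{CKRZ}. Our estimate is uniform up to the endpoints, and this allows us to differentiate the tail asymptotics.

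Section \ref{Sec:Pre} fixes notation and Section \ref{Sec:Main} states the general theorems. Section \ref{Sec:Tools} contains four lemmas, which are used in Sections \ref{Sec:tail}, \ref{Sec:density} and \ref{Sec:test} to prove the theorems. Section \ref{Sec:App} gives geometric criteria and justifies the two examples.

\section{Preliminaries}\label{Sec:Pre}

Let $d\ge1$ and let $\gamma$ be the standard Gaussian measure on $\bR^d$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(\gamma)$. The letter $c$ denotes positive finite constants that may change from line to line, and $\asymp$ means that the ratio lies between two such constants.

Throughout, $C\subset\bR^d$ is a Borel set with $0<\gamma(C)<1$, and $D=\bR^d\setminus C$. Put
\[
 A_t=\int_0^t1_C(B_r/\sqrt r)\,dr,\qquad A=A_1,\qquad F(x)=\bP(A\le x).
\]
When $C$ is a cone, $A_t$ is its occupation time. The general case costs nothing more, and includes the time spent above a square-root boundary.

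The process $Y_s=e^{-s/2}B_{e^s}$ $(s\in\bR)$ is a stationary Ornstein--Uhlenbeck process with generator $-H$, where $H=-\frac12(\Delta-y\cdot\nabla)$. The quadratic form of $H$ is $\cE(v)=\frac12\int|\nabla v|^2d\gamma$. Its domain $\cF=H^1(\gamma)$ embeds compactly in $L^2$, the spectral gap is $1/2$, and $C_c^\infty(\bR^d)$ is a core for $H$. With
\[
 X_s=e^{-s}A_{e^s}=\int_{-\infty}^se^{r-s}1_C(Y_r)\,dr,
\]
the pair $(X_s,Y_s)$ is stationary, $(X_0,Y_0)=(A,B_1)$, and
\begin{equation}\label{eq:X}
 dX_s=(1_C(Y_s)-X_s)\,ds.
\end{equation}

For $\kappa>0$ let $H_\kappa=H+\kappa1_C$, with eigenvalues $\theta_1(\kappa)<\theta_2(\kappa)\le\cdots$ and positive normalized ground state $\phi_\kappa$. We have $0<\theta_1(\kappa)\le\kappa$ and $\theta_1'(\kappa)=\|1_C\phi_\kappa\|^2$. Set
\[
 \cF_\infty=\{v\in\cF: v=0\text{ a.e.\ on }C\},\qquad
 \theta=\inf\{\cE(v):v\in\cF_\infty,\ \|v\|=1\},
\]
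with $\inf\emptyset=\infty$. If $D$ has an interior point, then $\theta<\infty$. We write $\theta^*$ for the same quantity with $C$ and $D$ interchanged.

Let $H_\infty$ be the self-adjoint operator associated with $(\cE,\cF_\infty)$ in the $L^2$-closure of $\cF_\infty$. Its resolvent and its semigroup $T_t=e^{-tH_\infty}$ are extended by zero to the orthogonal complement. By the monotone convergence theorem for forms \cite{Sim}, the operators $(1+H_\kappa)^{-1}$ decrease strongly to $(1+H_\infty)^{-1}$. They are dominated by the compact operator $(1+H)^{-1}$, so the convergence holds in norm. Hence the eigenvalues converge, in particular $\theta_1(\kappa)\uparrow\theta\in(0,\infty]$, and $e^{-tH_\kappa}\to T_t$ in norm for $t>0$. The Feynman--Kac formula gives
\begin{equation}\label{eq:dom}
 0\le T_tv\le e^{-tH_\kappa}v\le e^{-tH}v\quad(v\ge0).
\end{equation}

Suppose that $\theta<\infty$. Let $\Pi$ be the orthogonal projection onto the finite-dimensional eigenspace of $H_\infty$ for $\theta$, and put $\psi=\Pi1$. Since $e^{\theta t}T_t\to\Pi$ in norm, the non-zero operator $\Pi$ preserves positivity. Therefore $\psi\ge0$ and $\psi\ne0$. By \eqref{eq:dom} we have $\phi_\kappa\le e^{\theta t}e^{-tH}\phi_\kappa$. Nelson's theorem \cite{Nel} says that $e^{-tH}$ is a contraction from $L^2$ to $L^4(\gamma)$ for $t=\log3$, so
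\begin{equation}\label{eq:L4}
 \|\phi_\kappa\|_{L^4(\gamma)}\le3^\theta\quad(\kappa>0).
\end{equation}

Finally, let $Z(\lambda)=\bE[e^{-\lambda A}]$. If $Z$ is regularly varying of index $-\theta$ at $\infty$, then Karamata's theorem \cite[Theorem 1.7.1$'$]{BGT} gives
\begin{equation}\label{eq:Kar}
 F(x)\sim Z(1/x)/\Gamma(1+\theta)\quad(x\to0+).
\end{equation}

\section{Main results}\label{Sec:Main}

We state the results at the endpoint $0$. Interchanging $C$ and $D$ replaces $A$ by $1-A$ and gives the corresponding results at $1$.

\subsection{The lower tail}

\begin{Thm}\label{Thm:tail}
Suppose that $\theta<\infty$, and set
\[
 \ell(\lambda)=\frac{\lambda^\theta}{\Gamma(1+\theta)}\,\bE\big[e^{-\lambda A}\psi(B_1)\big]\quad(\lambda>0).
\]
\begin{enumerate}[label=\textup{(\arabic*)}]
\item The function $\ell$ is positive, non-decreasing and slowly varying at $\infty$, and
\[
 F(x)\sim x^\theta\ell(1/x)\quad(x\to0+).
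\]
\item The limit $K=\lim_{x\to0+}x^{-\theta}F(x)\in(0,\infty]$ is finite if and only if
\begin{equation}\label{eq:Dini}
 \int_1^\infty\big(\theta-\theta_1(\kappa)\big)\frac{d\kappa}{\kappa}<\infty.
\end{equation}
\item If $\theta$ is a simple eigenvalue of $H_\infty$, then for some $c\in(0,\infty)$,
\[
 F(x)\sim c\exp\bigg(-\int_1^{1/x}\theta_1(\kappa)\frac{d\kappa}{\kappa}\bigg)\quad(x\to0+).
\]
\end{enumerate}
\end{Thm}

This theorem is proved in Section \ref{Sec:tail}. The case $\theta=\infty$ is covered by Theorem \ref{Thm:density}.

\begin{Rem}[Comparison to the Meyre--Werner bounds]
When $\theta<\infty$, the lower bound in \eqref{eq:MW} always holds. The upper bound holds exactly under \eqref{eq:Dini}, and it then improves to $F(x)\sim Kx^\theta$. As a check, take $d=1$ and $C=(-\infty,0)$. Then $\theta=1/2$ and $\psi(y)=\sqrt{2/\pi}\,y^+$. Moreover $\bE[e^{-A_t}B_t^+]\to h(0)=1/\sqrt2$, where $h$ is the positive solution of $h''/2=1_Ch$ that vanishes at $-\infty$ and has slope $1$ at $+\infty$. Hence $K=2/\pi$, in agreement with the arcsine law.
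\end{Rem}

\subsection{The density}

\begin{Thm}\label{Thm:density}
The law of $A$ has a density $f$ that is infinitely differentiable and strictly positive on $(0,1)$. Moreover:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\theta<\infty$, then for every $k\ge1$,
\[
 \lim_{x\to0+}\frac{x^kF^{(k)}(x)}{F(x)}=\theta(\theta-1)\cdots(\theta-k+1).
\]
In particular $f(x)\sim\theta x^{\theta-1}\ell(1/x)$.
\item If $\theta=\infty$, then $F^{(k)}(x)=O(x^n)$ as $x\to0+$, for all $k,n\ge0$.
\end{enumerate}
\end{Thm}

This theorem is proved in Section \ref{Sec:density}.

\begin{Cor}\label{Cor:beta}
Suppose that $\theta,\theta^*<\infty$ and that \eqref{eq:Dini} holds both for $C$ and for $D$. Then
\[
 f(x)=x^{\theta-1}(1-x)^{\theta^*-1}h(x),
\]
where $h$ is continuous and strictly positive on $[0,1]$ and smooth on $(0,1)$. Conversely, these hypotheses hold whenever $f$ is comparable to a beta density.
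\end{Cor}

\begin{proof}[Proof of Corollary \ref{Cor:beta} from Theorems \ref{Thm:tail} and \ref{Thm:density}]
The function $h$ is smooth and positive on $(0,1)$, and $h(0+)=\theta K\in(0,\infty)$. The same argument applies at $1$. Conversely, let $f(x)\asymp x^{a-1}$ near $0$. Then $\theta<\infty$ by Theorem \ref{Thm:density}, so $\theta=a$ and $K<\infty$ by Theorem \ref{Thm:tail}. Again the endpoint $1$ is symmetric.
\end{proof}

\subsection{An integral test}

\begin{Thm}\label{Thm:test}
Suppose that $\theta<\infty$. Let $\varphi:[1,\infty)\to(0,1]$ be non-increasing with limit $0$. Then, almost surely,
\[
 \liminf_{t\to\infty}\frac{A_t}{t\varphi(t)}=
 \begin{cases}
 0,&\text{if }\int_1^\infty\varphi(t)^\theta\,\ell(1/\varphi(t))\,t^{-1}dt=\infty,\\
 \infty,&\text{otherwise.}
 \end{cases}
\]
\end{Thm}

This theorem is proved in Section \ref{Sec:test}. For convex cones $\ell$ is bounded, and we recover the test of \cite{MW}.

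\section{Analytical tools}\label{Sec:Tools}

The first two lemmas concern the conditional Laplace transform
\[
 u_s(y)=\bE\big[\exp(-e^sA)\,\big|\,B_1=y\big]\quad(s\in\bR).
\]
Note that $0<u_s\le1$, $u_0\ge e^{-1}$ and $\ip{u_s}{1}=Z(e^s)$.

\begin{Lem}\label{Lem:u}
The map $s\mapsto u_s$ is continuously differentiable in $L^2$, takes values in $\Dom H$, and satisfies $u_s'=-H_{e^s}u_s$. In particular,
\begin{equation}\label{eq:energy}
 \frac{d}{ds}\|u_s\|^2=-2\cE(u_s)-2e^s\|1_Cu_s\|^2\le-2\theta_1(e^s)\|u_s\|^2.
\end{equation}
Furthermore,
\begin{equation}\label{eq:lower}
 u_s\ge T_{s-r}u_r\quad(r<s).
\end{equation}
\end{Lem}

\begin{proof}
Put $R_s=\exp(-A_{e^s})$. By stationarity, $u_s(Y_s)=\bE[R_s\,|\,Y_s]$. We have $R_s=R_r-\int_r^se^t1_C(Y_t)R_t\,dt$, so the Markov property and the symmetry of $e^{-tH}$ give
\[
 u_s=e^{-(s-r)H}u_r-\int_r^se^{-(s-t)H}(e^t1_Cu_t)\,dt.
\]
The semigroup is analytic and the forcing term is locally bounded. Hence $u$ is locally H\"older continuous, so is the forcing term, and $u$ is a classical solution \cite[Section 4.3]{Paz}. Finally, $R_s\ge R_r\exp(-e^s\int_r^s1_C(Y_t)\,dt)$. Thus $u_s\ge e^{-(s-r)H_{e^s}}u_r$, and \eqref{eq:lower} follows from \eqref{eq:dom}.
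\end{proof}

Suppose that $\theta<\infty$, and let $\nu$ be the rank of $\Pi$. Choose $\delta>0$ and $s_0\ge0$ such that $\theta_{\nu+1}(e^s)\ge\theta+\delta$ for $s\ge s_0$. For these $s$, let $P_s$ be the spectral projection of $H_{e^s}$ for its first $\nu$ eigenvalues, all of which lie in $[\theta_1(e^s),\theta]$. Put $Q_s=1-P_s$. By the Riesz formula, $P_s$ is smooth in $s$, and $P_s\to\Pi$ in norm.

\begin{Lem}\label{Lem:proj}
Suppose that $\theta<\infty$, and let $b(s)=\|P_s'\|$. Then $b(s)\to0$ as $s\to\infty$, and $\int_{s_0}^\infty b(s)^2ds<\infty$.
\end{Lem}

\begin{proof}
The function $\tau(\kappa)=\sum_{j\le\nu}\theta_j(\kappa)$ is non-decreasing and bounded. By Ky Fan's minimum principle it is an infimum of affine functions, so it is concave. Fix $s\ge s_0$, and write $W=e^s1_C$. Let $e_1,\dots,e_\nu$ be orthonormal eigenfunctions of $H_{e^s}$ spanning the range of $P_s$. First-order perturbation theory gives
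\[
 \beta(s):=\frac{d}{ds}\tau(e^s)=\sum_{j\le\nu}\|W^{1/2}e_j\|^2.
\]
The function $\beta$ is integrable on $[s_0,\infty)$. By concavity, $\beta(s)\le2(\tau(e^s)-\tau(e^s/2))\to0$.

Differentiate $H_{e^s}P_s=P_sH_{e^s}$, apply the result to $e_j$, and multiply by $Q_s$. This gives
\[
 Q_sP_s'e_j=-V_jWe_j,\qquad V_j=(H_{e^s}-\theta_j(e^s))^{-1}Q_s.
\]
Since $W\le H_{e^s}$ as forms,
\[
 \|V_jW^{1/2}\|=\|W^{1/2}V_j\|\le\|H_{e^s}^{1/2}V_j\|
 \le\sup_{\mu\ge\theta+\delta}\frac{\sqrt\mu}{\mu-\theta}=\frac{\sqrt{\theta+\delta}}{\delta}.
\]
Differentiating $P_s^2=P_s$ shows that
\begin{equation}\label{eq:offdiag}
 P_s'=Q_sP_s'P_s+P_sP_s'Q_s.
\end{equation}
Hence $b(s)^2=\|Q_sP_s'P_s\|^2\le(\theta+\delta)\delta^{-2}\beta(s)$.
\end{proof}

The other two lemmas are needed for the density, and allow $\theta=\infty$. For $z\in\bR$ define functions on $\bR^d$ by
\[
 J(z)=(1+e^{-z})1_C-(1+e^z)1_D,\qquad w(z)=|J(z)|.
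\]
Then $1\le w(z)\le2e^{|z|}$ and $w(z+t)\le e^{|t|}w(z)$. All $z$-derivatives of $J$ satisfy $|J^{(j)}|\le w$. We equip $\cF$ with the norms
\[
 \|v\|_z^2=\cE(v)+\ip{w(z)v}{v},
\]
and write $\|\cdot\|_{z,*}$ for the dual norms on $\cF^*\supset L^2$.

\begin{Lem}[Uniform compactness estimate]\label{Lem:compact}
For every $\eta>0$ there is $c_\eta<\infty$ such that
\[
 \ip{w(z)v}{v}\le\eta\|v\|_z^2+c_\eta\|J(z)v\|_{z,*}^2\quad(z\in\bR,\ v\in\cF).
\]
\end{Lem}

\begin{proof}
Otherwise there are $z_n$ and $v_n$ with
\[
 \|v_n\|_{z_n}=1,\qquad\ip{w(z_n)v_n}{v_n}\ge\eta,\qquad\|J(z_n)v_n\|_{z_n,*}\to0.
\]
Along a subsequence, $z_n\to z\in[-\infty,\infty]$, and $v_n\to v$ weakly in $\cF$ and strongly in $L^2$. If $z$ is finite, then $J(z)v=0$, so $v=0$. This contradicts $\ip{w(z)v}{v}\ge\eta$.

Let $z=-\infty$. Since $\|1_Cv_n\|^2\le e^{z_n}$, we have $v\in\cF_\infty$. Thus $\|v\|_{z_n}$ is bounded, and
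\[
 0=\lim_n\ip{J(z_n)v_n}{v}=-\lim_n(1+e^{z_n})\ip{v_n}{v}=-\|v\|^2.
\]
It follows that
\[
 \ip{w(z_n)v_n}{v_n}=\ip{J(z_n)v_n}{v_n}+2(1+e^{z_n})\|1_Dv_n\|^2\to0,
\]
which is again a contradiction. The case $z=+\infty$ is symmetric.
\end{proof}

Fix $N\ge2$ and $z_0\in\bR$, and let $\omega(z)=e^{-N|z-z_0|}$. Let $\cX_1,\cX_0,\cX_{-1}$ be the Hilbert spaces of functions of $z\in\bR$, with values in $\cF,L^2,\cF^*$ respectively, defined by the norms
\[
 |v|_1^2=\int\omega\|v\|_z^2\,dz,\quad
 |v|_0^2=\int\omega\ip{wv}{v}\,dz,\quad
 |v|_{-1}^2=\int\omega\|v\|_{z,*}^2\,dz.
\]
The inclusion $\cX_1\to\cX_0$ and the maps $H:\cX_1\to\cX_{-1}$ and $J^{(j)}:\cX_0\to\cX_{-1}$ $(j\ge0)$ are contractions. Translation by $t$ has norm at most $e^{(N+1)|t|/2}$ on each of the three spaces. So for $0<\eps\le1/(N+2)$ the operator
\[
 S_\eps v(z)=\int_0^\infty e^{-t}v(z-\eps t)\,dt
\]
has norm at most $2$ on each of them. We write $\partial=\partial/\partial z$ and
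\[
 \cL v=J\partial v+Hv.
\]
Identities involving $\cL$ are understood between distributions in $z$ with values in $(\Dom H)^*$. Each distribution that occurs below is a finite sum of derivatives of functions $h$ for which $e^{-(N+1)|z|}h(z)$ is integrable. On this class $S_\eps$ is the inverse of $1+\eps\partial$. We shall repeatedly use the product rule in the form
\begin{equation}\label{eq:comm}
 J^{(j)}(1+\eps\partial)v=(1+\eps\partial)(J^{(j)}v)-\eps J^{(j+1)}v.
\end{equation}

\begin{Lem}[Energy estimate]\label{Lem:energy}
If $v\in\cX_0$ and $\cL v\in\cX_{-1}$, then $v\in\cX_1$ and
\[
 |v|_1\le c\,(|v|_0+|\cL v|_{-1}),
\]
where $c$ depends only on $N$.
\end{Lem}

\begin{proof}
Let $v_\eps=S_\eps v$, so that $\eps\partial v_\eps=v-v_\eps\in\cX_0$. By \eqref{eq:comm},
\[
 h_\eps:=\cL v_\eps=S_\eps\big(\cL v+J'(v-v_\eps)\big),\qquad|h_\eps|_{-1}\le2|\cL v|_{-1}+6|v|_0.
\]
For almost every $z$ we have $Hv_\eps=h_\eps-J\partial v_\eps\in\cF^*$, and hence $v_\eps(z)\in\cF$. Pairing with $v_\eps(z)$ gives
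\[
 \tfrac12\|v_\eps\|_z^2\le\tfrac12\|h_\eps\|_{z,*}^2+\ip{wv_\eps}{v_\eps}-\ip{J\partial v_\eps}{v_\eps}.
\]
The function $\omega\ip{Jv_\eps}{v_\eps}$ belongs to $W^{1,1}(\bR)$, so
\[
 -\int\omega\ip{J\partial v_\eps}{v_\eps}\,dz=\frac12\int\ip{(\omega J)'v_\eps}{v_\eps}\,dz\le\frac{N+1}{2}|v_\eps|_0^2.
\]
Therefore $|v_\eps|_1^2\le|h_\eps|_{-1}^2+(N+3)|v_\eps|_0^2$. As $\eps\to0$ we have $v_\eps\to v$ in distributions, and weak compactness in $\cX_1$ gives the claim.
\end{proof}

\section{Proof of Theorem \ref{Thm:tail}}\label{Sec:tail}

In this section $\theta<\infty$. For $s\ge s_0$ put
\[
 \xi(s)=\|P_su_s\|,\qquad
 q(s)=\frac{\ip{H_{e^s}P_su_s}{P_su_s}}{\xi(s)^2}\in[\theta_1(e^s),\theta].
\]
Here $\xi(s)\ge\ip{u_s}{\phi_{e^s}}>0$.

\begin{Lem}\label{Lem:HW}
As $s\to\infty$, we have $\|Q_su_s\|=o(\xi(s))$ and, for some $c\in(0,\infty)$,
\begin{equation}\label{eq:HW}
 \|u_s\|\sim\xi(s)\sim c\exp\Big(-\int_{s_0}^sq(r)\,dr\Big).
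\end{equation}
Moreover,
\begin{equation}\label{eq:L1L2}
 \|u_s\|\asymp Z(e^s)\quad(s\ge0).
\end{equation}
\end{Lem}

\begin{proof}
Write $\zeta(s)=\|Q_su_s\|$ and $\rho=\zeta/\xi$. Lemma \ref{Lem:u} and \eqref{eq:offdiag} give
\begin{equation}\label{eq:system}
 |(\log\xi)'+q|\le b\rho,\qquad(\zeta^2)'\le-2(\theta+\delta)\zeta^2+2b\xi\zeta.
\end{equation}
Since $q\le\theta$, it follows that
\begin{equation}\label{eq:Riccati}
 (\rho^2)'\le-2\delta\rho^2+2b\rho(1+\rho^2).
\end{equation}
By Lemma \ref{Lem:proj} there is $s_1$ such that $b<\delta/2$ on $[s_1,\infty)$. If $\rho\ge1$ on this whole half-line, then $(\zeta^2)'\le-(2\theta+\delta)\zeta^2$ there. Hence $\|u_s\|\le\sqrt2\,\zeta(s)=O(e^{-(\theta+\delta/2)s})$. This is impossible, because \eqref{eq:lower} gives
\[
 \|u_s\|\ge e^{-1}\|T_s1\|\ge e^{-1}e^{-\theta s}\|\psi\|.
\]
So $\rho(s_2)<1$ for some $s_2\ge s_1$. The right-hand side of \eqref{eq:Riccati} is negative when $\rho=1$, so $\rho<1$ on $[s_2,\infty)$. On this half-line,
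\[
 (\rho^2)'\le-2\delta\rho^2+4b\rho\le-\delta\rho^2+4b^2/\delta.
\]
Lemma \ref{Lem:proj} now shows that $\rho\to0$ and $\int_{s_2}^\infty\rho^2<\infty$. Thus $b\rho$ is integrable, and \eqref{eq:HW} follows from \eqref{eq:system}.

Since $P_s\to\Pi$, we also have
\begin{equation}\label{eq:near}
 \|u_s-\Pi u_s\|=o(\|u_s\|).
\end{equation}
The norms of $L^1(\gamma)$ and $L^2$ are equivalent on the finite-dimensional range of $\Pi$. Therefore $Z(e^s)=\|u_s\|_{L^1(\gamma)}\asymp\|u_s\|$ for large $s$. On bounded intervals this relation is clear by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:tail}]
(1) Let $g(s)=\ip{P_su_s}{1}$. By Lemma \ref{Lem:HW}, $g(s)\sim Z(e^s)\asymp\|u_s\|$. Also
\[
 |g'(s)+\theta g(s)|=\big|\ip{P_s'u_s+(\theta-H_{e^s})P_su_s}{1}\big|
 \le\big(b(s)+\theta-\theta_1(e^s)\big)\|u_s\|.
\]
Hence $g'/g\to-\theta$, so $Z$ is regularly varying of index $-\theta$. By \eqref{eq:near} and \eqref{eq:L1L2},
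\[
 \Gamma(1+\theta)\,\ell(e^s)=e^{\theta s}\ip{u_s}{\psi}=e^{\theta s}\ip{\Pi u_s}{1}\sim e^{\theta s}Z(e^s).
\]
Thus $\ell$ is slowly varying, and \eqref{eq:Kar} gives the asymptotics of $F$. Pairing \eqref{eq:lower} with $\psi\ge0$ gives $\ip{u_s}{\psi}\ge e^{-\theta(s-r)}\ip{u_r}{\psi}$, so $\ell$ is non-decreasing.

(2) By Lemma \ref{Lem:HW}, $K$ is finite if and only if $e^{\theta s}\xi(s)$ is bounded, that is, if and only if $\int_{s_0}^\infty(\theta-q)<\infty$. Since $\theta-q(s)\le\theta-\theta_1(e^s)$, condition \eqref{eq:Dini} is sufficient.

Conversely, let $K<\infty$, and write $\phi=\phi_{e^s}$. Expanding $P_su_s$ in eigenfunctions gives
\begin{equation}\label{eq:conv}
 \theta-q(s)\ge\big(\theta-\theta_1(e^s)\big)\ip{u_s}{\phi}^2/\xi(s)^2.
\end{equation}
We have $\|\phi-\Pi\phi\|\le\|P_s-\Pi\|\to0$. As in the proof of \eqref{eq:L1L2}, it follows that $\ip{1}{\phi}$ stays bounded away from zero. By \eqref{eq:lower},
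\[
 e^{1+\theta s}\ip{u_s}{\phi}\ge\ip{e^{\theta s}T_s1}{\phi}=\ip{1}{\Pi\phi}+o(1)=\ip{1}{\phi}+o(1).
\]
Since $e^{\theta s}\xi(s)$ is bounded, the ratio $\ip{u_s}{\phi}/\xi(s)$ stays bounded away from zero. Now \eqref{eq:conv} implies \eqref{eq:Dini}.

(3) If $\nu=1$, then $q(s)=\theta_1(e^s)$ and $g(s)=\xi(s)\|P_s1\|\sim\xi(s)\|\psi\|$. The claim follows from \eqref{eq:HW} and \eqref{eq:Kar}.
\end{proof}

\section{Proof of Theorem \ref{Thm:density}}\label{Sec:density}

For $\Phi\in C^1[0,1]$ and $g\in C_c^\infty(\bR^d)$, apply It\^o's formula to $\Phi(X_s)g(Y_s)$. By \eqref{eq:X} and stationarity,
\begin{equation}\label{eq:stat}
 \bE\big[\Phi'(A)(1_C(B_1)-A)g(B_1)\big]=\bE\big[\Phi(A)\,Hg(B_1)\big].
\end{equation}
This extends to all $g\in\Dom H$. Let $M(a)=\bP(A\le a\,|\,B_1=\cdot\,)\in L^2$. Taking $\Phi(a)=\int_a^1\chi$ with $\chi\in C_c^\infty(0,1)$, we obtain $(1_C-a)\partial_aM+HM=0$ in distributions on $(0,1)$. Put
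\[
 a(z)=\frac{e^z}{1+e^z},\qquad U(z)=M(a(z)),\qquad G(z)=\ip{U(z)}{1}=F(a(z)).
\]
Since $a'=a(1-a)$ and $1_C-a=a(1-a)J$, the equation becomes
\begin{equation}\label{eq:LU}
 \cL U=0.
\end{equation}
Note that $U\in\cX_0$, because $0\le U\le1$ and $N\ge2$.

\begin{Lem}\label{Lem:reg}
For every $k\ge0$, the derivative $U_k=\partial^kU$ belongs to $\cX_1$, and $|U_k|_1\le c\,|U|_0$. The constant depends on $C$, $k$ and $N$, but not on $z_0$.
\end{Lem}

\begin{proof}
The case $k=0$ follows from Lemma \ref{Lem:energy}. Let $k\ge1$, and assume the claim for $U_0,\dots,U_{k-1}$. Differentiating \eqref{eq:LU} $k-1$ times and $k$ times gives
\begin{gather*}
 JU_k=-HU_{k-1}-\sum_{j=1}^{k-1}\binom{k-1}{j}J^{(j)}U_{k-j},\\
 \cL U_k+kJ'U_k=r:=-\sum_{j=2}^k\binom kjJ^{(j)}U_{k+1-j}.
\end{gather*}
The right-hand sides involve only $U_0,\dots,U_{k-1}$, so $|JU_k|_{-1}+|r|_{-1}\le c|U|_0$. Set
\[
 v=S_\eps U_k=\eps^{-1}(U_{k-1}-S_\eps U_{k-1}).
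\]
Then $v\in\cX_1$, $|\eps v|_0\le c|U|_0$ and $U_k=(1+\eps\partial)v$. By \eqref{eq:comm} we have $Jv=S_\eps(JU_k+\eps J'v)$. Hence
\begin{equation}\label{eq:Jv}
 |Jv|_{-1}\le c|U|_0.
\end{equation}
Using \eqref{eq:comm} again,
\begin{align*}
 r&=(1+\eps\partial)(\cL v+kJ'v)-\eps J'\partial v-k\eps J''v\\
 &=(1+\eps\partial)\big(\cL v+(k-1)J'v\big)+J'v-(k-1)\eps J''v.
\end{align*}
Applying $S_\eps$ shows that $|\cL v|_{-1}\le c(|U|_0+|v|_0)$. By Lemma \ref{Lem:energy},
\[
 |v|_1^2\le c_1(|U|_0^2+|v|_0^2).
\]
None of these constants depends on $\eps$ or $z_0$. Now integrate Lemma \ref{Lem:compact} against $\omega$, with $\eta=1/(2c_1)$, and use \eqref{eq:Jv}. This gives
\[
 |v|_1^2\le\tfrac12|v|_1^2+c|U|_0^2.
\]
As $|v|_1$ is finite, we get $|S_\eps U_k|_1\le c|U|_0$ uniformly in $\eps$. Let $\eps\to0$ and use weak compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:density}]
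\emph{Smoothness.} Use Lemma \ref{Lem:reg} and the Sobolev inequality on $[z_0-1,z_0+1]$. They show that the right-continuous function $G$ is smooth, and that
\begin{equation}\label{eq:Gk}
 |G^{(k)}(z_0)|^2\le c\int e^{-N|z-z_0|}\ip{w(z)U(z)}{U(z)}\,dz\quad(k\ge0),
\end{equation}
with $c$ independent of $z_0$. By \eqref{eq:energy}, $Z(\lambda)\to0$, so $A$ has no atom at $0$. By symmetry it has no atom at $1$. Thus $A$ has a density $f\in C^\infty(0,1)$.

\emph{Asymptotics.} For $r\ge0$ we have $a(-r)\le e^{-r}$, and therefore $U(-r)\le e\,u_r$. Also $w(-r)\le e^r1_C+2$. By \eqref{eq:energy},
\[
 \int_n^{n+1}\ip{w(-r)u_r}{u_r}\,dr\le\tfrac52\|u_n\|^2\quad(n\ge0).
\]
Take $z_0=-s\le0$ in \eqref{eq:Gk}. The half-line $z\ge0$ contributes at most $2e^{-Ns}$ to the integral, so
\begin{equation}\label{eq:Gk2}
 |G^{(k)}(-s)|^2\le c\Big(e^{-Ns}+\sum_{n\ge0}e^{-N|n-s|}\|u_n\|^2\Big).
\end{equation}

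If $\theta=\infty$, then \eqref{eq:energy} gives $\|u_n\|\le ce^{-Nn}$. Hence $G^{(k)}(-s)=O(e^{-Ns/2})$ for all $k$ and $N$, which proves (2).

Let $\theta<\infty$. By \eqref{eq:L1L2} and Potter's bounds \cite[Theorem 1.5.6]{BGT},
\[
 \|u_n\|\le ce^{(\theta+1)|n-s|}\|u_s\|\quad(n,s\ge0).
\]
Choose $N>2\theta+2$. Then \eqref{eq:Gk2}, \eqref{eq:L1L2} and \eqref{eq:Kar} give
\[
 |G^{(k)}(-s)|\le c\|u_s\|\le c\,G(-s)\quad(s\ge0).
\]
By the chain rule, $|x^kF^{(k)}(x)|\le c_kF(x)$ for $0<x\le1/2$. As $x\to0$, the functions $t\mapsto F(xt)/F(x)$ converge to $t^\theta$, and their derivatives of each order are locally uniformly bounded on $(0,\infty)$. By the Arzel\`a--Ascoli theorem, all derivatives converge. Evaluating them at $t=1$ proves (1).

\emph{Positivity.} Suppose that $f(a)=0$ for some $a\in(0,1)$. Put
\[
 m_n=\bE[A^n\,|\,B_1=\cdot\,],\qquad\widetilde m_n=\bE[A^n1_{\{A\le a\}}\,|\,B_1=\cdot\,].
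\]
With $\Phi(x)=x^n$, identity \eqref{eq:stat} gives the moment recursion
\[
 Hm_0=0,\qquad(H+n)m_n=n1_Cm_{n-1}\quad(n\ge1).
\]
Next take $\Phi(x)=x^n\chi_j(x)$, where the smooth cutoff $\chi_j$ decreases from $1$ to $0$ on $[a,a+1/j]$. Since $\bE|\chi_j'(A)|\le\max_{[a,a+1/j]}f\to0$, the functions $\widetilde m_n$ satisfy the same recursion. Hence $\widetilde m_0$ is the constant $F(a)$, and $\widetilde m_n=F(a)m_n$ for all $n$. So the restriction of the law of $A$ to $[0,a]$ equals $F(a)$ times the whole law. This forces $F(a)\in\{0,1\}$.

By symmetry we may assume that $F(a)=0$. Then $X_s\ge a$ for all $s$, almost surely, and \eqref{eq:X} gives $\int_0^t1_C(Y_s)\,ds\ge at-1$. Therefore
\[
 e^{-t\theta_1(\kappa)}\ip{\phi_\kappa}{1}^2\le\ip{e^{-tH_\kappa}1}{1}\le e^{\kappa(1-at)}\quad(t>0),
\]
so $\theta_1(\kappa)\ge a\kappa$ for every $\kappa$. But $\cF$ is dense in $L^2$ and $\gamma(D)>0$, so some unit vector $v\in\cF$ satisfies $\|1_Cv\|^2<a$. The bound $\theta_1(\kappa)\le\cE(v)+\kappa\|1_Cv\|^2$ gives a contradiction for large $\kappa$.
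\end{proof}

\section{Proof of Theorem \ref{Thm:test}}\label{Sec:test}

\begin{Lem}\label{Lem:corr}
Suppose that $\theta<\infty$. There are $c,\beta>0$ such that, for $x,x'\in(0,1]$ and $j>0$,
\[
 \bP(X_0\le x,\ X_j\le x')\le cF(x)\big(F(x')+e^{-\beta j}\big).
\]
\end{Lem}

\begin{proof}
Write $x=e^{-r}$ and $x'=e^{-s}$. For $\sigma\le s$ put
\[
 h_\sigma=\bE\Big[\exp\Big(-\int_\sigma^se^t1_C(Y_t)\,dt\Big)\,\Big|\,Y_\sigma=\cdot\,\Big].
\]
By Markov's inequality, the Markov property and stationarity, the probability in question is at most $e^2\ip{u_r}{h_{s-j}}$. If $\sigma\ge0$, then $h_\sigma\le e^{-(s-\sigma)H_1}1$, so $\|h_\sigma\|\le e^{-\theta_1(1)(s-\sigma)}$. If $\sigma<0$, then $h_\sigma\le e^{-|\sigma|H}h_0$, and the spectral gap gives
\[
 \|h_\sigma\|\le\ip{h_0}{1}+e^{-|\sigma|/2}\|h_0\|\le eZ(e^s)+e^{-|\sigma|/2-\theta_1(1)s}.
\]
In both cases $\|h_{s-j}\|\le eZ(e^s)+e^{-\beta j}$, where $\beta=\min\{1/2,\theta_1(1)\}$. Now use the Cauchy--Schwarz inequality, \eqref{eq:L1L2} and \eqref{eq:Kar}.
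\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:test}]
Put $\varphi_n=\varphi(e^n)$ and fix $R>0$. By Theorem \ref{Thm:tail} and the monotonicity of $F\circ\varphi$, the integral converges if and only if $\sum_nF(R\varphi_n)<\infty$.

In the convergent case, almost surely $X_n>R\varphi_n$ for all large $n$. For $t\in[e^n,e^{n+1}]$ this gives $A_t/(t\varphi(t))\ge R/e$. Let $R\to\infty$.

In the divergent case let $R\le1$ and $I=\{n:\varphi_n\ge e^{-n/2}\}$. Since $\theta>0$, the sum over $I$ still diverges. Let $L_n$ be the number of $i\in I$ with $i\le n$ and $X_i\le R\varphi_i$. Then $\bE L_n\to\infty$, and Lemma \ref{Lem:corr} gives $\bE L_n^2\le c((\bE L_n)^2+\bE L_n)$. By the Paley--Zygmund inequality, $L_n\to\infty$ with positive probability. So $\liminf_{n\in I}X_n/\varphi_n\le R$ with positive probability. Because $e^n\varphi_n\to\infty$ along $I$, this lower limit is measurable for the tail $\sigma$-field of $B$, and hence is almost surely constant. Let $R\to0$.
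\end{proof}

\section{Applications to cones}\label{Sec:App}

We first express $\theta$ on the sphere. Let $d\ge2$ and let $C$ be a cone with section $\Sigma=C\cap S^{d-1}$. Let $\Lambda\in(0,\infty]$ be the infimum of $\int|\nabla h|^2/\int h^2$ over non-zero $h\in H^1(S^{d-1})$ that vanish almost everywhere on $\Sigma$. When the complement of $\Sigma$ is a Lipschitz domain, $\Lambda$ is its first Dirichlet eigenvalue.

\begin{Lem}\label{Lem:cone}
If $\Lambda=\infty$, then $\theta=\infty$. Otherwise $\theta=p/2$, where $p>0$ solves $p(p+d-2)=\Lambda$. The non-zero elements of the range of $\Pi$ are the functions $|y|^ph(y/|y|)$ with $h$ a minimizer for $\Lambda$.
\end{Lem}

\begin{proof}
Let $v\in\cF_\infty$ and $r=|y|$. For almost every $r$, the function $v(r\,\cdot)$ lies in $H^1(S^{d-1})$ and vanishes almost everywhere on $\Sigma$. This settles the case $\Lambda=\infty$. Otherwise,
\[
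 2\cE(v)\ge\int\Big(|\partial_rv|^2+\frac{\Lambda v^2}{r^2}\Big)d\gamma
 =p\|v\|^2+\int\Big(\partial_rv-\frac{pv}{r}\Big)^2d\gamma.
\]
The equality is an integration by parts in $r$. Its boundary terms vanish along suitable sequences, because $v$ and $v/r$ belong to $L^2$. Thus $2\cE(v)\ge p\|v\|^2$, with equality exactly for the stated functions and for $v=0$.
\end{proof}

Call a set $C\subset\bR^d$ \emph{thick} if there is $c>0$ such that
\[
 |C\cap B(y,r)|\ge cr^d\quad(y\in C,\ 0<r\le1),
\]
where $B(y,r)$ is the Euclidean ball and $|\cdot|$ is Lebesgue measure. Convex cones with interior points, their complements, Lipschitz cones, and finite unions of such sets are thick.

\begin{Thm}\label{Thm:thick}
If $C$ is thick, then $\theta<\infty$ and \eqref{eq:Dini} holds. Consequently $F(x)\sim Kx^\theta$ and $f(x)\sim\theta Kx^{\theta-1}$, with $K\in(0,\infty)$.
\end{Thm}

For the cones treated in \cite{Nak}, the assertion about $F$ is due to Nakayama.

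\begin{proof}
By the Lebesgue density theorem, $\overline C\setminus C$ is a null set. So $D$ has an interior point, and $\theta<\infty$. For $\kappa\ge1$ put $r=\kappa^{-1/2}$, $\phi=\phi_\kappa$, and
\[
 \chi=\min\{1,\dist(\cdot,C)/r\},\qquad I(\kappa)=\int_{\{\chi<1\}}\phi^2\,d\gamma.
\]
Then $\chi\phi\in\cF_\infty$. Testing the eigenvalue equation against $\chi^2\phi$ gives
\[
 \theta\|\chi\phi\|^2\le\cE(\chi\phi)=\theta_1(\kappa)\|\chi\phi\|^2+\frac12\int|\nabla\chi|^2\phi^2\,d\gamma.
\]
Since $\|\chi\phi\|^2\ge1-I(\kappa)$, we get $\theta-\theta_1(\kappa)\le(\theta+\kappa/2)I(\kappa)$. It remains to show that $\int_1^\infty I(\kappa)\,d\kappa<\infty$.

The function $\phi$ is a positive solution of
\[
 \Delta\phi-y\cdot\nabla\phi=2(\kappa1_C-\theta_1(\kappa))\phi.
\]
Let $|y|\le1/r$. After $B(y,4r)$ is rescaled by the factor $1/r$, the coefficients are bounded uniformly in $y$ and $\kappa$. Harnack's inequality \cite[Corollary 8.21]{GT} shows that $\phi\asymp\phi(y)$ on $B(y,2r)$. The Gaussian density is also comparable to a constant on this ball. If in addition $\chi(y)<1$, then $|C\cap B(y,2r)|\ge cr^d$, and so
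\[
 \phi(y)^2e^{-|y|^2/2}\le cr^{-d}\int_{C\cap B(y,2r)}\phi^2\,d\gamma.
\]
Integrate over these $y$, and use \eqref{eq:L4} on $\{|y|>1/r\}$. We obtain
\[
 I(\kappa)\le c\|1_C\phi\|^2+ce^{-\kappa/8}=c\,\theta_1'(\kappa)+ce^{-\kappa/8}.
\]
This is integrable because $\theta_1$ is bounded.
\end{proof}

In the plane there is a complete geometric criterion. Let $C\subset\bR^2$ be a cone, and regard $\Sigma$ as a subset of $\bR/2\pi\mathbb Z$. A \emph{gap} is a maximal open arc that meets $\Sigma$ in a null set. Functions in $H^1(S^1)$ are continuous, so $\theta=\infty$ if there is no gap. Otherwise let $\alpha\in(0,2\pi)$ be the greatest length of a gap. By Lemma \ref{Lem:cone}, $\theta=\pi/(2\alpha)$, and its multiplicity is the number of gaps of length $\alpha$. Put
\[
 m(t)=\min_{\vartheta}|\Sigma\cap(\vartheta-t,\vartheta+t)|>0\quad(0<t\le1),
\]
where $\vartheta$ runs over the finitely many endpoints of these gaps.

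\begin{Thm}\label{Thm:plane}
Let $C\subset\bR^2$ be a Borel cone with a gap. Then $x^{-\pi/(2\alpha)}F(x)$ has a finite limit as $x\to0+$ if and only if
\[
 \int_0^1\log m(t)\,dt>-\infty.
\]
Otherwise it tends to infinity.
\end{Thm}

\begin{proof}
For $\eps>0$, let $\kappa_*(\eps)$ be the least $\kappa\ge1$ with $\theta-\theta_1(\kappa)\le\eps$. The integral in \eqref{eq:Dini} equals $\int_0^\theta\log\kappa_*(\eps)\,d\eps$. By Theorem \ref{Thm:tail}, it suffices to find $c_1,c_2>0$ such that, for small $t$,
\begin{equation}\label{eq:kappa*}
 \kappa_*(c_1t)\ge\frac{c\,t}{m(t)},\qquad\kappa_*(c_2t)\le\frac{c}{t^5m(t)}.
\end{equation}

For the first bound, enlarge a longest gap by $t$ at an endpoint where the minimum $m(t)$ is attained. On the resulting sector use the test function $r^p\sin(p\vartheta)$, where $p=\pi/(\alpha+t)$ and $\vartheta$ is the angle from one side. Extend it by zero. This gives
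\[
 \theta_1(\kappa)\le\frac{\pi}{2(\alpha+t)}+\frac{2\kappa\,m(t)}{\alpha},
\]
and the first bound follows.

For the second bound, we claim that for small $t$ every closed arc of length $\alpha+2t$ meets $\Sigma$ in measure at least $m(t)$. Suppose not, and take exceptional arcs $I_n$ with $t_n\to0$. Along a subsequence they converge to an arc of length $\alpha$ that meets $\Sigma$ in a null set. This arc is the closure of a longest gap $(\vartheta_-,\vartheta_+)$. For large $n$, the arc $I_n$ contains $[\vartheta_--t_n,\vartheta_-]$ or $[\vartheta_+,\vartheta_++t_n]$. Hence $|\Sigma\cap I_n|\ge m(t_n)$, a contradiction.

Let $h\in H^1(S^1)$ and $\eta=(m(t)^{-1}\int_\Sigma h^2)^{1/2}$. By the claim, each component of $\{|h|>\eta\}$ has length at most $\alpha+2t$. Wirtinger's inequality for $(|h|-\eta)^+$ gives
\[
 \|h\|_{L^2(S^1)}\le\frac{\alpha+2t}{\pi}\|h'\|_{L^2(S^1)}+\sqrt{2\pi}\,\eta.
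\]
After squaring, we obtain
\[
 p^2\int h^2\le\int|h'|^2+\frac{c}{t\,m(t)}\int_\Sigma h^2,\qquad
 p:=\frac{\pi}{(\alpha+2t)\sqrt{1+t}}.
\]
Apply this to $\phi=\phi_\kappa$ on the circles of radius $r>t^2$. For $\kappa\ge c/(t^5m(t))$ we find that
\[
 2\theta_1(\kappa)\ge\int\big(|\partial_r\phi|^2+p^2r^{-2}1_{\{r>t^2\}}\phi^2\big)\,d\gamma.
\]
The function $k(r)=p\tanh(p\log^+(r/t^2))$ satisfies $rk'+k^2=p^21_{\{r>t^2\}}$. By integration by parts, the last integral equals
\[
 \int(\partial_r\phi-k\phi/r)^2\,d\gamma+\int k\phi^2\,d\gamma.
\]
For small $t$ we have $p\ge1/4$, so $p-k(r)\le2p\,t\,r^{-1/2}$. Since $\int r^{-1}d\gamma<\infty$, the bound \eqref{eq:L4} gives $2\theta_1(\kappa)\ge p-ct\ge2\theta-2c_2t$. This is the second bound in \eqref{eq:kappa*}.
\end{proof}

\begin{Rem}[Comparison to the Bass--Burdzy estimate]
For the set \eqref{eq:example}, the unique longest gap is $(0,\pi)$ and $m(t)\le ce^{-1/t}$. So Theorems \ref{Thm:tail} and \ref{Thm:plane} justify Example \ref{Ex:fail}. The cone $C\times\bR^{d-2}$ gives the same example in every dimension $d\ge2$.

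More generally, let $\eps(\kappa)$ be any positive function decreasing to $0$. Replace the lengths $e^{-n}$ in \eqref{eq:example} by sufficiently small ones. The first bound in \eqref{eq:kappa*}, whose constants depend only on $\alpha$, then gives $\theta-\theta_1(\kappa)\ge\eps(\kappa)$ for large $\kappa$. By Theorem \ref{Thm:tail}(3), $F(x)\ge cx^{1/2-\eps(1/x)}$ for small $x$. Thus the convergence $\log F(x)/\log x\to\theta$ can be arbitrarily slow.
\end{Rem}

The cones of Example \ref{Ex:orthant} are thick, and so are their complements. Hence Corollary \ref{Cor:beta} applies to them. For two opposite quadrants, $\theta=\theta^*=1$. For the orthant, $\theta^*=d/2$, with eigenfunction $y_1\cdots y_d$. It remains to estimate $\theta$ for the orthant. Humbert and Raschel \cite[Theorem 1]{HR} proved that
\begin{equation}\label{eq:HR}
 c^{-1}d\,2^{-d}\le\Lambda\le c\,d^32^{-d}.
\end{equation}
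We show that their upper bound gives the true order.

\begin{Thm}\label{Thm:orthant}
For $C=(0,\infty)^d$ we have $\theta\asymp d^22^{-d}$ and $\Lambda\asymp d^32^{-d}$ as $d\to\infty$.
\end{Thm}

\begin{proof}
By \eqref{eq:HR} and Lemma \ref{Lem:cone}, only the lower bound on $\theta$ is needed. Let $g=2^d1_C-1$, which is orthogonal to the constants. For $v\in\cF_\infty$ we have $\ip{v}{1}=-\ip{v}{g}$. The spectral gap and the Cauchy--Schwarz inequality give
\[
 \|v\|^2\le2\cE(v)+\ip{v}{g}^2\le\big(2+\ip{g}{H^{-1}g}\big)\cE(v).
\]
By Sheppard's formula for Gaussian quadrant probabilities,
\[
 \ip{g}{H^{-1}g}=\int_0^\infty\Big[\Big(1+\frac2\pi\arcsin e^{-t/2}\Big)^d-1\Big]dt.
\]
For $t\le1$ we have $\arccos e^{-t/2}\ge\sqrt{t/2}$, so the integrand is at most $2^d\exp(-d\sqrt{t/2}/\pi)$. For $t\ge1$ it is at most $d\,e^{-t/2}(1+e^{-1/2})^{d-1}$. The integral is therefore $O(2^dd^{-2})$, and $\theta\ge c\,d^22^{-d}$.
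\end{proof}

\end{document}
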